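\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}

\title{A short proof of the classification of invariant measures\\
for critical branching random walks in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
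\maketitle

\begin{abstract}
Rapenne proved that, above the critical dimension, every cluster-invariant point
process of a critical branching random walk is a mixture of the equilibria
reached from homogeneous Poisson processes. We give a short proof, which treats
Gaussian, lattice and $\alpha$-stable motions at once. We run the invariant
process from time $-\infty$ and condition on its remote past. Backward martingale
convergence then replaces all the spatial estimates, and the expansion of one
square shows that the conditional intensity is flat. No heat kernel bound,
spinal change of measure or Choquet--Deny theorem is used.
\end{abstract}

\section{Introduction}

\subsection{The model and notation}

Fix an offspring law $\mu$ on $\{0,1,2,\dots\}$ with mean one, and a motion law
$\mathcal P$ on a space $E$, which is $\R^d$ or $\Z^d$. Let $\lambda$ be Lebesgue
measure in the first case and counting measure in the second. At each step, every
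particle is independently replaced by a $\mu$-distributed number of children, and
the children are displaced from their parent by independent steps of law
$\mathcal P$. Under $\mathbf P_x$ there is a single ancestor, at $x$, and $Z_n$ is
the point measure of generation $n$. We write $m(f)=\int f\,dm$.

A point process is a random locally finite point measure on $E$. If the points of
a point process $\Theta_0=\Theta$ start independent branching random walks, their
descendants in generation $n$ form a random measure $\Theta_n$. We call $\Theta$
\emph{cluster-invariant} if, for every $n$, $\Theta_n$ is locally finite and has
the law of $\Theta$. Neither translation invariance nor any moment of $\Theta$ is
assumed.

\subsection{Previous results}

The equilibrium theory of branching populations is developed in
\cite{Kal77,MKM,LMW}, and the critical dimension $\alpha/\beta$ for stable motions
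appears in \cite{GW}. Bramson, Cox and Greven \cite{BCG} classified all invariant
measures of critical branching Brownian motion for $d\ge3$, by PDE methods. Klenke
\cite{Kle} obtained the classification for Brownian motion with infinite variance
branching. Particles without branching had been treated by Liggett \cite{Lig},
using the convolution equation of Choquet and Deny \cite{Den}.

The theorems below are due to Rapenne \cite{Rap}. His proof uses a spinal
decomposition to obtain uniform asymptotics for an ancestor within distance
$Mn^{1/\alpha}$ of the origin. It discards the other ancestors by two-sided heat
kernel bounds, or by the tail asymptotics of stable densities. It then extracts
subsequences in $n$ and in $M$, and checks that the limits found in different
balls are compatible. This method of locating the relevant ancestors comes from
Chen, Garban and Shekhar \cite{CGS1,CGS2}, and is also the method of the recent
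work \cite{CCSZ} on supercritical branching Brownian motion.

\subsection{Main results}

Throughout, we assume one of the three hypotheses of \cite{Rap}.
\begin{enumerate}
\item[$\cH_1$:] $E=\R^d$, $d\ge3$, $\mathcal P$ is the standard Gaussian law, and
$\sum_j j^2\mu(j)<\infty$.
\item[$\cH_2$:] $E=\Z^d$, $d\ge3$, $\mathcal P$ is symmetric, has finite support
and generates an irreducible aperiodic walk, and $\sum_j j^2\mu(j)<\infty$.
\item[$\cH_3$:] $E=\R^d$ and $\mathcal P$ has characteristic function
$e^{-\|y\|^\alpha}$, with $0<\alpha<2$. For some $\beta\in(0,1]$ with
$d>\alpha/\beta$, we have $\sum_j j^{1+\gamma}\mu(j)<\infty$ for all
$\gamma<\beta$.
\end{enumerate}
We set $\alpha=2$ under $\cH_1$ and $\cH_2$. Given a random variable $X$ in
$[0,\infty)$, let $\Lambda^X_0$ be a Poisson process with random intensity
$X\lambda$, and let $\Lambda^X_n$ be its $n$-th generation. A \emph{ball} is a
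closed Euclidean ball intersected with $E$, of positive $\lambda$-measure.

\begin{thm}[Convergence]\label{cv}
The sequence $\Lambda_n^X$ converges in law, for the vague topology, to a point
process $\Lambda_\infty^X$, which is non-trivial unless $X=0$ almost surely. Its
restriction to a ball $A$ has the law of $\sum_{i=1}^{K_A}\cN_A^{(i)}$. Here $K_A$
is Poisson with random mean $XI_A$, and the $\cN_A^{(i)}$ are independent copies
of a point process $\cN_A$, independent of $K_A$. The process $\cN_A$ and the
constant $I_A$ are given by Propositions \ref{yaglom} and \ref{IA}.
\end{thm}

\begin{thm}[Characterization]\label{charac}
A point process is cluster-invariant if and only if it has the law of
$\Lambda_\infty^X$ for some random variable $X$ in $[0,\infty)$.
\end{thm}

These are Theorems 2, 3 and 4 of the arXiv version of \cite{Rap}. The main one is
Theorem \ref{charac}.

\begin{rem}
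Under $\cH_2$ we have made two conventions explicit: the walk is irreducible, and
point processes live on $\Z^d$. Without them, a translate of $\Lambda^X_\infty$ by
a non-integer vector, or its restriction to a sublattice, would be a
counterexample to Theorem \ref{charac}.
\end{rem}

The tools of our proof have classical sources. Conditioning on the remote past
belongs to the theory of entrance laws \cite{Dyn} and to the equilibrium theory of
branching populations \cite{LMW}. Comparing the branching recursion with its
linear part is a standard way to prove persistence. Proposition \ref{flat} is a
statement of the type obtained from \cite{Lig} and \cite{Den}, and exchangeability
has been used for convolution equations before \cite{ARS}. The computation in
Lemma \ref{convex} is the familiar one showing that the terms of an infinite
exchangeable sequence are non-negatively correlated; see \cite{Kin}. What we
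contribute is a way of combining these tools in which the ancestors never have to
be located. Every step is proved below, apart from textbook facts.

\subsection{Organisation of the paper}
\begin{itemize}
\item Section \ref{prelim} recalls standard facts and compares the branching
random walk with its mean.
\item Section \ref{seccv} proves Theorem \ref{cv}, and Section \ref{seccharac}
proves Theorem \ref{charac}.
\item Section \ref{discussion} records what the proof gives for more general
motions.
\end{itemize}
Subsection \ref{conditioned} serves only for the description on balls in Theorem
\ref{cv}. It can be skipped by a reader interested in Theorem \ref{charac}.

\section{Preliminaries}\label{prelim}

\subsection{The random walk}

Let $p_n$ be the density of $\mathcal P^{*n}$ with respect to $\lambda$. It is
bounded and even. Put $Pf(x)=\int f(x+y)p_1(y)\lambda(dy)$, so that
$\lambda(Pf)=\lambda(f)$ for $f\ge0$. There is a bounded, continuous, strictly
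positive function $q$ on $\R^d$ such that
\begin{equation}\label{llt}
\sup_{x\in E}\big|n^{d/\alpha}p_n(x)-q(n^{-1/\alpha}x)\big|\longrightarrow0 .
\end{equation}
Under $\cH_2$ this is the local limit theorem \cite[Theorem 2.1.1]{LL}. Under
$\cH_1$ and $\cH_3$ the left-hand side vanishes for $q=p_1$, by scaling. (The
stable density is positive because it is a mixture of Gaussian densities.) Two
consequences of \eqref{llt} and of the hypotheses will be used.
\begin{enumerate}
\item[(A)] For every bounded $B\subset E$, there is $r\ge1$ with $\inf_Bp_r>0$.
\item[(B)] For some $\gamma\in(0,1]$, we have $\sum_j j^{1+\gamma}\mu(j)<\infty$
and $\sum_{n\ge1}\|p_n\|_\infty^\gamma<\infty$.
\end{enumerate}
In (B), take $\gamma=1$ under $\cH_1$ and $\cH_2$, and $\alpha/d<\gamma<\beta$
under $\cH_3$. From now on the three cases are not distinguished.

\subsection{Point processes}

For a point measure $\xi$ and a function $h$ with values in $[0,1]$, put
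\[
\Pi_h(\xi)=\prod_{x\in\xi}(1-h(x)),
\]
counting points with multiplicity. Let $F$ be $E$ or a compact subset of $E$, and
let $\cC(F)$ be the set of continuous compactly supported functions $F\to[0,1)$.

\begin{lem}\label{pp}
The law of a point process $\xi$ on $F$ is determined by the numbers
$\E[\Pi_h(\xi)]$, $h\in\cC(F)$. Let $\xi_n$ be point processes such that
$\sup_n\E[\xi_n(B)]<\infty$ for all compact $B$, and such that $\E[\Pi_h(\xi_n)]$
converges for all $h\in\cC(F)$. Then $\xi_n$ converges in law to a point process
$\xi$, and $\E[\Pi_h(\xi)]=\lim_n\E[\Pi_h(\xi_n)]$ for $h\in\cC(F)$.
\end{lem}

The first assertion is the uniqueness theorem for Laplace functionals. The second
follows from it, because the bound on the means gives tightness. See
\cite[Chapters 2 and 4]{Kal17}.

\subsection{Comparison with the mean}

Define
\[
\phi(t)=1-\sum_j\mu(j)(1-t)^j\quad(0\le t\le1),\qquad Uh=\phi(Ph).
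\]
The function $\phi$ is concave, with $\phi(0)=0$ and $0\le\phi'\le1$. Conditioning
on the first generation gives, for Borel $f\ge0$ and $h:E\to[0,1]$,
\begin{equation}\label{branching}
\mathbf E_x[Z_n(f)]=P^nf(x),\qquad \mathbf E_x[\Pi_h(Z_n)]=1-U^nh(x).
\end{equation}
Let $\cL$ be the set of Borel functions $h:E\to[0,1]$ with $\lambda(h)<\infty$.

\begin{lem}[Key lemma]\label{key}
Let $h\in\cL$ and $u_n=U^nh$. Then $\|u_n\|_\infty\to0$, and there are constants
$\kappa_k>0$, increasing to $1$, such that everywhere on $E$
\begin{equation}\label{sandwich}
\kappa_kP^{n-k}u_k\le u_n\le P^{n-k}u_k\qquad(0\le k\le n).
\end{equation}
\end{lem}

\begin{proof}
The upper bound follows from $\phi(t)\le t$. In particular, for $n\ge1$,
\[
u_n\le Pu_{n-1}\le P^nh\le\varepsilon_n:=\min\big(1,\lambda(h)\|p_n\|_\infty\big),
\]
and $\sum_n\varepsilon_n^\gamma<\infty$ by (B). Put $\rho(t)=\phi(t)/t$, with
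$\rho(0)=1$. By concavity, $\rho$ is non-increasing, $\rho(1)=1-\mu(0)>0$, and
\[
1-\rho(t)\le1-\phi'(t)=\sum_{j\ge1}j\mu(j)\big(1-(1-t)^{j-1}\big)
\le\sum_{j\ge1}j\mu(j)\min(1,jt)\le t^\gamma\sum_{j\ge1}j^{1+\gamma}\mu(j).
\]
Hence $\kappa_k:=\prod_{n>k}\rho(\varepsilon_n)$ is positive and increases to $1$.
The lower bound follows by iterating $u_n\ge\rho(\varepsilon_n)Pu_{n-1}$.
\end{proof}

Integrating \eqref{sandwich}, we see that $\lambda(u_n)$ is non-increasing and that
\begin{equation}\label{I}
I(h):=\lim_{n\to\infty}\lambda(U^nh)\ge\kappa_0\lambda(h).
\end{equation}
The definition of $I$ and the inequality $|Uh-Uh'|\le P|h-h'|$ give
\begin{equation}\label{Iprop}
I(Uh)=I(h),\qquad |I(h)-I(h')|\le\lambda(|h-h'|)\qquad(h,h'\in\cL).
\end{equation}

\subsection{A branching random walk conditioned to be present in a ball}
\label{conditioned}

Fix a ball $A$ and put $I_A=I(\one_A)$, which is positive by \eqref{I}. Functions
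on $A$ are extended by zero. The next two propositions show that $\cN_A$ and $I_A$
are the objects so named in \cite{Rap}.

\begin{prop}\label{yaglom}
Let $x_n\in E$ satisfy $n^{-1/\alpha}x_n\to a\in\R^d$. Under
$\mathbf P_{x_n}(\,\cdot\mid Z_n(A)\ge1)$, the restriction of $Z_n$ to $A$
converges in law to a point process $\cN_A$, which does not depend on $(x_n)$ and
satisfies
\begin{equation}\label{NA}
\E[\Pi_h(\cN_A)]=1-I(h)/I_A\qquad(h\in\cC(A)).
\end{equation}
\end{prop}

\begin{proof}
Let $h\in\cL$ and $u_k=U^kh$. For fixed $k$, \eqref{llt} and dominated convergence
give
\[
n^{d/\alpha}P^{n-k}u_k(x_n)=\int n^{d/\alpha}p_{n-k}(x_n-z)u_k(z)\lambda(dz)
\longrightarrow q(a)\lambda(u_k).
\]
Using \eqref{sandwich} and letting $k\to\infty$, we get
$n^{d/\alpha}U^nh(x_n)\to q(a)I(h)$. Since
$\mathbf P_x(Z_n(A)\ge1)=U^n\one_A(x)$, it follows that for $h\in\cC(A)$
\[
\mathbf E_{x_n}[\Pi_h(Z_n)\mid Z_n(A)\ge1]=1-\frac{U^nh(x_n)}{U^n\one_A(x_n)}
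\longrightarrow1-\frac{I(h)}{I_A}.
\]
The conditional mean of $Z_n(A)$ is $P^n\one_A(x_n)/U^n\one_A(x_n)$, which is
bounded by \eqref{sandwich}. Lemma \ref{pp} applies.
\end{proof}

The constant $I_A$ can be read from Kallenberg's backward tree \cite{Kal77}. Let
$(S_k)$ be a random walk from $0$ with step law $\mathcal P$, and let $y\in A$.
Independently for each $k\ge1$, place at $y-S_k$ a particle that has $j-1$
children with probability $j\mu(j)$. These children are displaced and reproduce in
the usual way. Let $Y_k^y$ be the number of descendants of this particle that lie
in $A$ after $k$ generations.

\begin{prop}\label{IA}
We have
$I_A=\int_A\E\big[\big(1+\sum_{k\ge1}Y_k^y\big)^{-1}\big]\lambda(dy)$.
\end{prop}

\begin{proof}
For $0<t<1$, put $D_k=\partial_tU^k(t\one_A)$ and
$b_k=\phi'(PU^{k-1}(t\one_A))$. Then $D_0=\one_A$ and $D_k=b_kPD_{k-1}$;
differentiation under $P$ is allowed because $0\le D_{k-1}\le1$. Since
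$\phi'(s)=\sum_jj\mu(j)(1-s)^{j-1}$, \eqref{branching} gives
$b_k(y-S_k)=\E[(1-t)^{Y_k^y}\mid S]$. Thus, by Fubini's theorem,
\[
\lambda(D_n)=\int_A\E\Big[\prod_{k=1}^nb_k(y-S_k)\Big]\lambda(dy)
=\int_A\E\big[(1-t)^{Y_1^y+\dots+Y_n^y}\big]\lambda(dy).
\]
Integration in $t$ yields
$\lambda(U^n\one_A)=\int_A\E[(1+Y^y_1+\dots+Y^y_n)^{-1}]\lambda(dy)$. Let
$n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{cv}}\label{seccv}

\paragraph{Strategy of the proof.} Everything follows from the formula
\begin{equation}\label{laplace}
\E[\Pi_h(\Lambda^X_\infty)]=\E\big[e^{-XI(h)}\big]\qquad(h\in\cL).
\end{equation}

\begin{proof}[Proof of Theorem \ref{cv}]
Suppose first that $X$ is a constant $\theta$. By \eqref{branching},
$\Lambda_n^\theta$ has intensity $\theta\lambda$, and by the exponential formula
for Poisson processes
\[
\E[\Pi_h(\Lambda_n^\theta)]=\E[\Pi_{U^nh}(\Lambda_0^\theta)]
=e^{-\theta\lambda(U^nh)}\longrightarrow e^{-\theta I(h)}.
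\]
Lemma \ref{pp} provides a limit $\Lambda_\infty^\theta$ satisfying \eqref{laplace}
for $h\in\cC(E)$. By Fatou's lemma, its intensity is at most $\theta\lambda$. In
view of $|\Pi_h(\xi)-\Pi_{h'}(\xi)|\le\xi(|h-h'|)$ and \eqref{Iprop}, both sides
of \eqref{laplace} are Lipschitz in $h$ for the norm of $L^1(\lambda)$. As
$\cC(E)$ is dense in $\cL$, the formula holds on $\cL$. For random $X$, the
convergence and \eqref{laplace} follow by integrating in $\theta$.

Non-triviality follows from \eqref{I} and \eqref{laplace}. Finally, for
$h\in\cC(A)$, \eqref{NA} gives
\[
\E\Big[\Pi_h\Big(\sum_{i=1}^{K_A}\cN_A^{(i)}\Big)\Big]
=\E\big[(1-I(h)/I_A)^{K_A}\big]=\E\big[e^{-XI(h)}\big].
\]
By \eqref{laplace} and Lemma \ref{pp}, this identifies the restriction of
$\Lambda_\infty^X$ to $A$.
\end{proof}

\section{Characterization of invariant measures}\label{seccharac}

\paragraph{Strategy of the proof.} We extend an invariant process to all times
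$k\in\Z$, and let $M_k$ be the conditional intensity of $\Theta_k$ given the
remote past. The key lemma and backward martingale convergence show that $M_k$ is
locally finite, and express the law of $\Theta_0$ through the $M_k$. These
measures solve the discrete heat equation at all times. Such a solution is convex
in space, and hence non-decreasing in time. Being stationary, it must then be
constant.

\subsection{Preliminary lemmas}

We first note that backward martingale convergence does not require integrability.

\begin{lem}\label{backward}
Let $(\mathcal G_n)$ be decreasing $\sigma$-fields with intersection $\cT$, and
let $Y$ be a random variable in $[0,\infty]$. Then
$\E[Y\mid\mathcal G_n]\to\E[Y\mid\cT]$ almost surely in $[0,\infty]$.
\end{lem}

\begin{proof}
For integrable $Y$ this is the usual theorem. Applied to
$Y\one\{\E[Y\mid\cT]\le K\}$, for each integer $K$, it gives the claim on
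$\{\E[Y\mid\cT]<\infty\}$. On the complement,
$\liminf_n\E[Y\mid\mathcal G_n]\ge\E[\min(Y,K)\mid\cT]$, which tends to infinity
with $K$.
\end{proof}

\begin{lem}\label{convex}
Let $v_k:E\to[0,\infty)$, $k\in\Z$, be continuous functions such that
$v_{k+1}=Pv_k$ for all $k$. Then $v_0(x+y)+v_0(x-y)\ge2v_0(x)$ for all $x,y\in E$.
\end{lem}

\begin{proof}
Let $f:E\to\R$ be bounded and Borel, with compact support. By (A), there is $r$
such that $f=g\,p_r$ with $g$ bounded. Let $\xi_1,\xi_2,\dots$ be independent with
density $p_r$. For $n\ge2$, put
\[
W=v_{-(n-2)r}(\xi_1+\dots+\xi_n)\ge0 .
\]
This is a symmetric function of $\xi_1,\dots,\xi_n$, and it satisfies
$\E[W\mid\xi_1,\xi_2]=v_0(\xi_1+\xi_2)$ and $\E[W]=v_{2r}(0)<\infty$. Expanding
the square gives
\[
0\le\E\Big[\Big(\sum_{i=1}^ng(\xi_i)\Big)^2W\Big]
\le n\|g\|_\infty^2v_{2r}(0)+n(n-1)\,\E\big[g(\xi_1)g(\xi_2)v_0(\xi_1+\xi_2)\big].
\]
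Dividing by $n^2$ and letting $n\to\infty$, we obtain
\[
\iint f(s)f(t)v_0(s+t)\,\lambda(ds)\lambda(dt)\ge0 .
\]
Take $f=(\one_{y+B}-\one_B)/\lambda(B)$, where $B$ is a ball centred at $0$ whose
radius tends to zero. By continuity, $v_0(2y)-2v_0(y)+v_0(0)\ge0$. The lemma
follows by applying this to the functions $v_k(x-y+\cdot)$.
\end{proof}

\begin{prop}\label{flat}
Let $M_k$, $k\in\Z$, be random locally finite measures on $E$. Assume that:
\begin{enumerate}
\item[(i)] almost surely, $M_{k+1}(f)=M_k(Pf)$ for all $k$ and all Borel $f\ge0$;
\item[(ii)] for each Borel $f\ge0$, the law of $M_k(f)$ does not depend on $k$.
\end{enumerate}
Then there is a random variable $X$ in $[0,\infty)$ such that, almost surely,
$M_k=X\lambda$ for all $k$.
\end{prop}

\begin{proof}
Fix $\varphi\in\cC(E)$ and put $v_k(x)=\int\varphi(z-x)M_k(dz)$. These functions
are continuous and non-negative, and $v_{k+1}=Pv_k$ by (i) and the symmetry of
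$\mathcal P$. By Lemma \ref{convex},
\[
\Delta(x,y):=v_0(x+y)+v_0(x-y)-2v_0(x)\ge0 .
\]
By symmetry again, for every $r\ge1$,
\[
v_r(x)-v_0(x)=\frac12\int\Delta(x,y)p_r(y)\lambda(dy)\ge0 .
\]
But $v_r(x)$ and $v_0(x)$ have the same law by (ii), so they are almost surely
equal. Thus, almost surely, the integral vanishes for all $r$ and all $x$ in a
countable dense set. By (A) and continuity, $\Delta\equiv0$. For every $y$, the
sequence $(v_0(jy))_{j\in\Z}$ is therefore affine. Being non-negative, it is
constant, so $v_0(y)=v_0(0)$.

Now let $\varphi$ run through a countable family that determines locally finite
measures. Almost surely $M_0$ equals all its translates, so it is a multiple of
$\lambda$. The same holds for every $M_k$, and the multiples agree by (i).
\end{proof}

\subsection{Proof of Theorem \ref{charac}}

\begin{proof}
First start from $\Theta_0=\Lambda_\infty^X$. Given $X$, the intensity of
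$\Theta_n$ is at most $X\lambda$, so $\Theta_n$ is locally finite. By
\eqref{branching}, \eqref{laplace} and \eqref{Iprop}, for $h\in\cC(E)$,
\[
\E[\Pi_h(\Theta_n)]=\E[\Pi_{U^nh}(\Theta_0)]=\E\big[e^{-XI(U^nh)}\big]
=\E\big[e^{-XI(h)}\big]=\E[\Pi_h(\Theta_0)].
\]
Hence $\Lambda_\infty^X$ is cluster-invariant.

Conversely, let $\Theta$ be cluster-invariant.

\medskip\noindent\emph{Step 1: the remote past.}
The sequence $(\Theta_n)_{n\ge0}$ is a stationary Markov chain in the Polish space
of locally finite point measures. By Kolmogorov's extension theorem, it extends to
a stationary chain $(\Theta_k)_{k\in\Z}$ with the same transitions. Put
$\cF_k=\sigma(\Theta_j:j\le k)$ and $\cT=\bigcap_k\cF_k$. By \eqref{branching},
\begin{equation}\label{markov}
\E[\Theta_k(f)\mid\cF_{k-n}]=\Theta_{k-n}(P^nf),\qquad
\E[\Pi_h(\Theta_k)\mid\cF_{k-n}]=\Pi_{U^nh}(\Theta_{k-n}).
\end{equation}
Let $M_k$ be the mean measure of a regular conditional distribution of $\Theta_k$
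given $\cT$. By Lemma \ref{backward}, for each Borel $f\ge0$, almost surely
\begin{equation}\label{M}
M_k(f)=\E[\Theta_k(f)\mid\cT]=\lim_{n\to\infty}\Theta_{k-n}(P^nf)\in[0,\infty].
\end{equation}
By stationarity, the law of this limit does not depend on $k$. By \eqref{markov}
and the tower property, $M_{k+1}(f)=M_k(Pf)$ almost surely.

\medskip\noindent\emph{Step 2: the conditional law of $\Theta_0$.}
Let $h\in\cC(E)$, $u_n=U^nh$ and $L_h=\E[\Pi_h(\Theta_0)\mid\cT]$. Since
$\Pi_h(\Theta_0)$ is a finite product of positive factors, $L_h>0$ almost surely.
By \eqref{markov} and Lemma \ref{backward}, $\Pi_{u_n}(\Theta_{-n})\to L_h$ almost
surely. The inequalities $t\le-\log(1-t)\le t/(1-t)$ and \eqref{sandwich} give,
for $0\le k\le n$,
\[
\kappa_k\,\Theta_{-n}(P^{n-k}u_k)\le-\log\Pi_{u_n}(\Theta_{-n})
\le\frac{\Theta_{-n}(P^{n-k}u_k)}{1-\|u_n\|_\infty}.
\]
Let $n\to\infty$ and use \eqref{M} with $f=u_k$. We obtain, almost surely,
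\begin{equation}\label{main}
\kappa_kM_{-k}(u_k)\le-\log L_h\le M_{-k}(u_k)\qquad(k\ge0).
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
The case $k=0$ of \eqref{main} shows that $M_0(h)<\infty$ almost surely, for each
$h\in\cC(E)$. By Step 1 the same holds for every $M_k$, so these measures are
almost surely locally finite. Almost surely, the identity $M_{k+1}(f)=M_k(Pf)$
holds for all $k$ and all indicators of bounded rational boxes. By uniqueness of
measures, it then holds for all Borel $f\ge0$. Proposition \ref{flat} applies and
gives $M_k=X\lambda$ for all $k$. Thus \eqref{main} reads
\[
\kappa_kX\lambda(u_k)\le-\log L_h\le X\lambda(u_k).
\]
Letting $k\to\infty$ gives $L_h=e^{-XI(h)}$. Hence
$\E[\Pi_h(\Theta)]=\E[e^{-XI(h)}]$ for all $h\in\cC(E)$. By \eqref{laplace} and
Lemma \ref{pp}, $\Theta$ has the law of $\Lambda_\infty^X$.
\end{proof}

\section{Further discussion}\label{discussion}

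The construction of $\Lambda_\infty^X$ and the proof of Theorem \ref{charac} use
only the symmetry of $\mathcal P$ and properties (A) and (B). The limit
\eqref{llt} is otherwise needed only for Proposition \ref{yaglom}.

In particular, Theorem \ref{charac} holds for every symmetric irreducible
aperiodic walk on $\Z^d$, $d\ge3$, and every critical offspring law of finite
variance, with no moment assumption on the steps. Indeed, (A) follows from
irreducibility and aperiodicity, and (B) holds with $\gamma=1$ because every such
walk satisfies $\|p_n\|_\infty\le Cn^{-d/2}$ \cite[Section 7]{Spi}. Rapenne
\cite{Rap} left open how to remove the heat kernel assumption from his argument.
The present proof removes it for symmetric walks. We have not treated
non-symmetric walks, since symmetry is used in Proposition \ref{flat} to pass from
convexity in space to monotonicity in time.

The proof also identifies the mixing variable: $X$ is the density of the
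conditional intensity of the population, given its remote past.

\begin{thebibliography}{CCSZ26}

\bibitem[ARS87]{ARS} A.~A. Alzaid, C.~R. Rao and D.~N. Shanbhag. Solution of the
integrated Cauchy functional equation on a half line using exchangeability.
\emph{Sankhy\=a Ser. A} 49 (1987), 189--194.

\bibitem[BCG97]{BCG} M. Bramson, J.~T. Cox and A. Greven. Invariant measures of
critical spatial branching processes in high dimensions. \emph{Ann. Probab.} 25
(1997), 56--70.

\bibitem[CCSZ26]{CCSZ} X. Chen, A. Chowdhury, A. Shekhar and S. Zhu. Locally
finite fixed points of branching Brownian motion. arXiv:2608.23202, 2026.

\bibitem[CGS20a]{CGS1} X. Chen, C. Garban and A. Shekhar. A new proof of Liggett's
theorem for non-interacting Brownian motions. arXiv:2012.03914, 2020.

\bibitem[CGS20b]{CGS2} X. Chen, C. Garban and A. Shekhar. The fixed points of
branching Brownian motion. arXiv:2012.03917, 2020.

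\bibitem[Den60]{Den} J. Deny. Sur l'\'equation de convolution
$\mu=\mu\star\sigma$. \emph{S\'eminaire de th\'eorie du potentiel} 4 (1959--1960),
expos\'e 5, 1--11.

\bibitem[Dyn78]{Dyn} E.~B. Dynkin. Sufficient statistics and extreme points.
\emph{Ann. Probab.} 6 (1978), 705--730.

\bibitem[GW91]{GW} L.~G. Gorostiza and A. Wakolbinger. Persistence criteria for a
class of critical branching particle systems in continuous time. \emph{Ann.
Probab.} 19 (1991), 266--288.

\bibitem[Kal77]{Kal77} O. Kallenberg. Stability of critical cluster fields.
\emph{Math. Nachr.} 77 (1977), 7--43.

\bibitem[Kal17]{Kal17} O. Kallenberg. \emph{Random Measures, Theory and
Applications}. Springer, 2017.

\bibitem[Kin78]{Kin} J.~F.~C. Kingman. Uses of exchangeability. \emph{Ann.
Probab.} 6 (1978), 183--197.

\bibitem[Kle98]{Kle} A. Klenke. Clustering and invariant measures for spatial
branching models with infinite variance. \emph{Ann. Probab.} 26 (1998),
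1057--1087.

\bibitem[Lig78]{Lig} T.~M. Liggett. Random invariant measures for Markov chains,
and independent particle systems. \emph{Z. Wahrsch. Verw. Gebiete} 45 (1978),
297--313.

\bibitem[LL10]{LL} G.~F. Lawler and V. Limic. \emph{Random Walk: A Modern
Introduction}. Cambridge University Press, 2010.

\bibitem[LMW88]{LMW} A. Liemant, K. Matthes and A. Wakolbinger. \emph{Equilibrium
Distributions of Branching Processes}. Akademie-Verlag and Kluwer, 1988.

\bibitem[MKM78]{MKM} K. Matthes, J. Kerstan and J. Mecke. \emph{Infinitely
Divisible Point Processes}. Wiley, 1978.

\bibitem[Rap23]{Rap} V. Rapenne. Invariant measures of critical branching random
walks in high dimension. \emph{Electron. J. Probab.} 28 (2023), 1--38.
arXiv:2206.08173.

\bibitem[Spi76]{Spi} F. Spitzer. \emph{Principles of Random Walk}, second edition.
Springer, 1976.

\end{thebibliography}
\end{document}
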